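\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\algt}{\mathfrak t}
\newcommand{\Maps}{\operatorname{Maps}}

\title[The GKM theorem for non-isolated fixed points]{A short proof of the GKM theorem\\ for non-isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act in Hamiltonian fashion on a compact connected symplectic
manifold $M$, with pairwise independent normal weights along each fixed
component $F$. The main theorem of Guillemin and Holm identifies $H_T(M)$ with
$H(\Gamma,\alpha)\otimes H(F)$, where $(\Gamma,\alpha)$ is the labeled graph
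of the action. We prove this isomorphism of graded modules by restricting Thom
classes to one point of each fixed component. One further step gives the ring
structure, and shows that the holonomy of the graph acts trivially on $H(F)$.
The product differs from that of the tensor product by Chern class terms, and
we show by example that the two rings need not be isomorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $T$ be a compact torus with Lie algebra $\algt$, and let $M$ be a compact
connected symplectic manifold with a Hamiltonian $T$-action and moment map
$\Phi$. Cohomology will have complex coefficients, and
$S=H_T(\mathrm{pt})$ will be the ring of polynomials on $\algt$, with
$\algt^*$ in degree two. We write $F_p$, $p\in V$, for the components of
$M^T$, and we assume throughout that
\begin{equation}\label{eq:gkm}
\text{the weights normal to each $F_p$ are pairwise linearly independent,}
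\end{equation}
weights being listed with multiplicity.

Under this hypothesis $V$ is the vertex set of a graph $\Gamma$, whose edges
are the components of the set of points with one-dimensional orbit. The normal
bundle of $F_p$ is a sum of complex line bundles $L_e$, one for each oriented
edge $e$ leaving $p$. Let $\alpha_e\in\algt^*$ be the weight of $L_e$, let
$c_e\in H^2(F_p)$ be its Chern class, and put
\[
H(\Gamma,\alpha)=\{f:V\to S\mid f_p-f_q\in\alpha_eS
\text{ for each edge $e$ from $p$ to $q$}\}.
\]
When the $F_p$ are points, this ring is $H_T(M)$, by the theorem of Goresky,
Kottwitz and MacPherson \cite{GKM}. Our purpose is to give a short proof of
the following extension, the main theorem of Guillemin and Holm
\cite[Theorem 1.4]{GH}. (All our references to \cite{GH} are to its arXiv
version.)

\begin{theorem}\label{th:main}
For every component $F$ of $M^T$ there is an isomorphism of graded $S$-modules
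\begin{equation}\label{eq:main}
H_T(M)\simeq H(\Gamma,\alpha)\otimes H(F).
\end{equation}
\end{theorem}

The statement in \cite{GH} does not say what structure \eqref{eq:main}
preserves. The argument given there aims at an isomorphism of rings, induced
by restriction to $M^T$. That assertion is false in general, because it omits
the classes $c_e$. The correct multiplicative statement is the following.

\begin{theorem}\label{th:ring}
The graded rings $H(F_p)$ are canonically identified with $H(F)$. Put
$R=H(F)\otimes S$ and $\lambda_e=\alpha_e+c_e\in R$.
\begin{enumerate}
\item Restriction to $M^T$ is an isomorphism of graded $S$-algebras from
$H_T(M)$ onto
\[
H(\Gamma,\lambda)=\{f:V\to R\mid f_p-f_q\in\lambda_eR
\text{ for each edge $e$ from $p$ to $q$}\}.
\]
In particular, the constant maps make $H_T(M)$ an $R$-algebra.
\item The isomorphism \eqref{eq:main} can be chosen to be $R$-linear, and
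multiplicative modulo the ideal generated by $H^{>0}(F)$.
\end{enumerate}
\end{theorem}

It follows that \eqref{eq:main} does hold for rings whenever $c_e$ is a linear
function of $\alpha_e$, as it is in the examples of \cite[\S5]{GH}; see
Proposition~\ref{pr:when}. In general no choice of map will do.

\begin{theorem}\label{th:example}
There is a Hamiltonian $T^2$-action satisfying \eqref{eq:gkm}, on a
$\C P^3$-bundle over $\C P^1$, for which the two sides of \eqref{eq:main} are
not isomorphic as $\C$-algebras.
\end{theorem}

The argument of \cite{GH} identifies each edge with a projective bundle,
applies the Leray--Hirsch theorem, and compares dimensions by means of the
Morse inequalities for graphs of Guillemin and Zara \cite{GZ}. We need none of
these, nor the localization theorem, nor the lemma of Chang and Skjelbred
\cite{CS}. Instead we observe that the Thom classes of Morse theory,
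restricted to one point of each $F_p$, form a basis of $H(\Gamma,\alpha)$.

The closest earlier work is that of Tolman and Weitsman \cite{TW} and of
Harada, Henriques and Holm \cite{HHH}. The latter prove a general theorem on
stratified spaces \cite[Theorem 3.1]{HHH}, and note that it applies here. It
gives congruences modulo Euler classes as in Theorem~\ref{th:ring}(a), but
twisted by a map $F_p\to F_q$ along each edge, and it does not relate
$H_T(M)$ to $H(\Gamma,\alpha)$. Baird \cite{B} treats these spaces by sheaf
methods resting on \cite{CS}. Several of our ingredients are borrowed, though
we include their proofs. Step One below is the argument of Atiyah, Bott and
Kirwan \cite{AB,K}, arranged as in \cite{TW}. Lemma~\ref{le:alg}(b) is a case
of a lemma in \cite{TW}, the triangular argument of Lemma~\ref{le:basis} is
familiar from \cite{GZ,HHH}, and the construction of $\Gamma$ and of
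diffeomorphisms along its edges follows \cite{GH}. What we add is the passage
to points in Step Two, the removal of the twisting in Step Three, and
Theorem~\ref{th:example}.

The article is organized as follows. In \S\ref{se:graphs} we prove two
algebraic lemmas, and in \S\ref{se:fixed} we construct $\Gamma$ and find the
congruence imposed by an edge. Theorems~\ref{th:main} and~\ref{th:ring} are
proved in \S\ref{se:gkm}. In \S\ref{se:examples} we compare the two ring
structures and prove Theorem~\ref{th:example}.

\section{Congruences on graphs}\label{se:graphs}

In this section $K$ is any graded-commutative $\C$-algebra and
$R=K\otimes S$. Theorem~\ref{th:main} uses Lemma~\ref{le:basis} only for
$K=\C$.

\begin{lemma}\label{le:alg}
Let $\lambda_j=\alpha_j+c_j$ for $j=1,\dots,k$, where $c_j\in K$ has degree
two and the $\alpha_j\in\algt^*$ are non-zero and pairwise independent. Then:
\begin{enumerate}
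\item no $\lambda_j$ is a zero divisor in $R$;
\item an element divisible by every $\lambda_j$ is divisible by their product;
\item $K\cap(\lambda_iR+\lambda_jR)=0$ for all $i$ and $j$, equal or not.
\end{enumerate}
\end{lemma}

\begin{proof}
Any one or two of the $\alpha_j$ extend to a basis of $\algt^*$, and the $c_j$
are central. After a translation of variables, therefore, $R$ is a polynomial
ring over $K$ having any one or two prescribed $\lambda_j$ among its
variables. This proves (a) and (c), and shows that $\lambda_i$ is not a zero
divisor modulo $\lambda_j$ for $i\ne j$. Hence if $\lambda_j$ divides
$\lambda_1\cdots\lambda_{j-1}h$ it divides $h$, and (b) follows by induction.
\end{proof}

Now let $\Gamma$ be a finite graph without loops on the vertices $1,\dots,N$.
Suppose its oriented edges carry labels $\lambda_e=\alpha_e+c_e$, and that the
labels of the edges leaving any one vertex are as in Lemma~\ref{le:alg}.
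Define $H(\Gamma,\lambda)$ by the formula in Theorem~\ref{th:ring}. Call an
edge from $p$ to $q$ \emph{descending} if $q<p$, and let $\Lambda_p$ be the
product of the $\lambda_e$ over the descending edges leaving $p$.

\begin{lemma}\label{le:basis}
Suppose that, for each $p$, the element $\tau_p\in H(\Gamma,\lambda)$ vanishes
at all $q<p$ and takes the value $\Lambda_p$ at $p$. Then
$\tau_1,\dots,\tau_N$ is a basis of $H(\Gamma,\lambda)$ over $R$.
\end{lemma}

\begin{proof}
The $\tau_p$ are independent because they are triangular and no $\Lambda_p$ is
a zero divisor. If $f\in H(\Gamma,\lambda)$ vanishes at all $q<p$, then $f_p$
is divisible by $\lambda_e$ for each descending edge $e$ leaving $p$. So
$f_p=g\Lambda_p$ for some $g\in R$, and $f-g\tau_p$ vanishes at all $q\le p$.
Doing this for $p=1,\dots,N$ in turn reduces any $f$ to zero.
\end{proof}

\section{The fixed points}\label{se:fixed}

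Choose $\xi\in\algt$ generating a dense one-parameter subgroup, and put
$\phi=\langle\Phi,\xi\rangle$. Besides equivariant Morse--Bott theory
\cite{W}, we use one standard fact \cite[\S2]{A}: \emph{on a compact connected
Hamiltonian $T$-manifold, $\phi$ is a Morse--Bott function whose critical set
is the fixed point set; exactly one fixed component is a local minimum, and
exactly one is a local maximum.}

By \eqref{eq:gkm}, the normal bundle of $F_p$ is a sum of line bundles $L_e$
with distinct weights $\alpha_e\ne0$. The Hessian of $\phi$ is invariant, so
the $L_e$ are orthogonal for it and it is definite on each. The equivariant
Euler class of $L_e$ is
\[
\lambda_e=\alpha_e+c_e\in R_p:=H_T(F_p)=H(F_p)\otimes S.
\]
Let $T_e$ be the subtorus with Lie algebra $\ker\alpha_e$, and let $W_e$ be
the component of $M^{T_e}$ containing $F_p$. It is a compact invariant
symplectic submanifold. For $f\in H_T(M)$ we write $f_p\in R_p$ for the
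restriction of $f$ to $F_p$.

\begin{lemma}\label{le:edge}
The manifold $W_e$ contains exactly one fixed component $F_q$ other than
$F_p$, and $F_p$, $F_q$ are the two extrema of $\phi|_{W_e}$. There is a
diffeomorphism $\psi_e:F_p\to F_q$ such that
\begin{equation}\label{eq:edge}
f_p-\psi_e^*f_q\in\lambda_eR_p\qquad\text{for all }f\in H_T(M).
\end{equation}
\end{lemma}

\begin{proof}
A fixed component in $W_e$ has at least one normal weight in $W_e$, since
$W_e$ is connected and not pointwise fixed. All such weights are multiples of
$\alpha_e$, so by \eqref{eq:gkm} there is just one. The component is therefore
a local extremum of $\phi|_{W_e}$, and the fact quoted above gives the first
assertion.

Let $Z$ be a level set of $\phi|_{W_e}$ strictly between the extrema. The
equivariant Morse--Bott lemma and an invariant gradient flow identify $Z$
equivariantly with the normal circle bundle in $W_e$ of either extremum. The
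resulting projections $\pi_p:Z\to F_p$ and $\pi_q:Z\to F_q$ are both
equivariantly homotopic, in $W_e$, to the inclusion of $Z$. The fibers of each
are the $T$-orbits, so $\pi_q=\psi_e\circ\pi_p$ for a diffeomorphism $\psi_e$.
Thus
\[
\pi_p^*(f_p-\psi_e^*f_q)=\pi_p^*f_p-\pi_q^*f_q=f|_Z-f|_Z=0.
\]
By the Gysin sequence of $L_e$, the kernel of $\pi_p^*:R_p\to H_T(Z)$ is
$\lambda_eR_p$.
\end{proof}

We regard $e$ as an edge from $p$ to $q$; this defines $\Gamma$. It is the
graph described in \S\ref{se:intro}. Indeed, a point with one-dimensional
orbit is fixed by a unique subtorus of codimension one. Its component in the
fixed set of that subtorus contains a $T$-fixed point, where $\phi$ is least,
and so is one of the $W_e$. Moreover each $W_e\setminus M^T$ is connected,
since $W_e^T$ has codimension two in $W_e$.

Number the vertices so that $\phi(F_1)\le\dots\le\phi(F_N)$. By
Lemma~\ref{le:edge}, an edge $e$ leaving $p$ is descending exactly when the
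Hessian is negative on $L_e$. So if there are $\sigma_p$ such edges, the
negative normal bundle of $F_p$ has real rank $2\sigma_p$, and its equivariant
Euler class is the product $\Lambda_p\in R_p$ of their labels $\lambda_e$.
Since $F_1$ is the only local minimum, a descending edge leaves every $p>1$.
Hence $\Gamma$ is connected, and all the $F_p$ are diffeomorphic.

\section{GKM theory}\label{se:gkm}

We proceed in three steps, of which the first two prove
Theorem~\ref{th:main}. The symbol $[k]$ raises degrees by $k$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Step One.} Let $s$ be a critical value of $\phi$, and let
$M^\pm=\{\phi\le s\pm\delta\}$ for small $\delta>0$. Up to equivariant
homotopy, $M^+$ is $M^-$ with the negative disc bundles of the $F_p$ at level
$s$ attached. The Thom isomorphism gives
\[
H_T(M^+,M^-)\simeq\bigoplus_{\phi(F_p)=s}R_p[2\sigma_p],
\]
and restriction to these $F_p$ sends $(g_p)$ to $(g_p\Lambda_p)$. By
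Lemma~\ref{le:alg}(a) this restriction is injective. So $H_T(M^+,M^-)$ injects
into $H_T(M^+)$, and the sequence
\[
0\to H_T(M^+,M^-)\to H_T(M^+)\to H_T(M^-)\to0
\]
is exact. The $R_p$ are free over $S$, and induction on the critical values
yields three conclusions.
\begin{itemize}
\item[(i)] The sequences split, and $H_T(M)\simeq\bigoplus_pR_p[2\sigma_p]$ as
graded $S$-modules.
\item[(ii)] Classes on $M^+$ extend to $M$. So for each $p$ and each
$g\in R_p$, some class on $M$ vanishes on all $F_q$ with $q<p$ and restricts
to $g\Lambda_p$ on $F_p$.
\item[(iii)] A class vanishing on $M^-$ and on the $F_p$ at level $s$ vanishes
on $M^+$. So restriction to $M^T$ is injective.
\end{itemize}
Let $\tau_p$ be a class as in (ii) with $g=1$, chosen homogeneous of degree
$2\sigma_p$.

\medskip\noindent
\textbf{Step Two.} For $f\in H_T(M)$, let $\bar f_p\in S$ be the restriction
of $f$ to a point of $F_p$. It does not depend on the point. Restricting
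\eqref{eq:edge} to a point turns $\lambda_e$ into $\alpha_e$ and gives
$\bar f_p-\bar f_q\in\alpha_eS$. Thus $f\mapsto\bar f$ is a ring homomorphism
$H_T(M)\to H(\Gamma,\alpha)$. The $\bar\tau_p$ satisfy the hypothesis of
Lemma~\ref{le:basis} with $K=\C$, so they are a basis of $H(\Gamma,\alpha)$
over $S$. Since each $F_p$ is diffeomorphic to $F$, (i) gives
\[
H(\Gamma,\alpha)\otimes H(F)\simeq\bigoplus_pS[2\sigma_p]\otimes H(F)
\simeq\bigoplus_pR_p[2\sigma_p]\simeq H_T(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
\textbf{Step Three.} We claim that each $a\in H(F_1)$ extends to a class
$f\in H_T(M)$ with $f_p\in H(F_p)\subset R_p$ for every $p$. As $\Lambda_1=1$,
(ii) provides a class with $f_1=a$. Let $p>1$, and suppose that
$f_q\in H(F_q)$ for all $q<p$. For a descending edge $e$ from $p$ to $q$, put
$b_e=\psi_e^*f_q\in H(F_p)$. By \eqref{eq:edge},
\[
f_p\equiv b_e\pmod{\lambda_e}.
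\]
For two such edges, $b_e-b_{e'}$ lies in
$H(F_p)\cap(\lambda_eR_p+\lambda_{e'}R_p)$, which is zero by
Lemma~\ref{le:alg}(c). So the $b_e$ have a common value $b$, and $\Lambda_p$
divides $f_p-b$ by Lemma~\ref{le:alg}(b). Subtracting a class given by (ii),
we make $f_p=b$ without changing $f_q$ for $q<p$. The claim follows by
induction.

For such an $f$, and for any edge $e$ from $p$ to $q$, the difference
$f_p-\psi_e^*f_q$ lies in $H(F_p)\cap\lambda_eR_p=0$. Hence $a\mapsto f_p$ is
the composite of the maps $\psi_e^*$ along \emph{any} path from $p$ to $1$. It
is therefore an isomorphism of graded rings $H(F_1)\to H(F_p)$, independent of
the path and of $f$. We use these isomorphisms to identify all the $H(F_p)$
with $H(F)$. Each $\psi_e^*$ then becomes the identity, and $f$ restricts to
the constant map with value $a$.

By (iii) and \eqref{eq:edge}, $H_T(M)$ is now an $S$-subalgebra of
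$H(\Gamma,\lambda)$. It contains the constants $R$, and it contains the
$\tau_p$, which are an $R$-basis of $H(\Gamma,\lambda)$ by
Lemma~\ref{le:basis}. This proves (a). For (b), take the $R$-linear
isomorphism sending $\tau_p$ to $\bar\tau_p\otimes1$. Followed by reduction
modulo $H^{>0}(F)$, it is the ring homomorphism $f\mapsto\bar f$.
\end{proof}

The composites of the $\psi_e$ around loops in $\Gamma$ make up the holonomy
introduced in \cite[\S7]{GH}. Step Three shows that it always acts trivially
on $H(F)$.

\section{Examples}\label{se:examples}

\subsection{When the rings agree}
The ring $H(\Gamma,\alpha)\otimes H(F)$ consists of the maps $f:V\to R$ with
$f_p-f_q\in\alpha_eR$ along every edge. This is the ring proposed in
\cite[\S4]{GH} as the image of $H_T(M)$.

\begin{proposition}\label{pr:when}
The subrings $H(\Gamma,\lambda)$ and $H(\Gamma,\alpha)\otimes H(F)$ of
$\Maps(V,R)$ are equal if and only if every $c_e$ is zero. They are isomorphic
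as graded $\C$-algebras if there is a linear map $\kappa:\algt^*\to H^2(F)$
with $c_e=\kappa(\alpha_e)$ for all $e$.
\end{proposition}

\begin{proof}
Given $\kappa$, the automorphism of $R$ which fixes $H(F)$ and sends
$\beta\in\algt^*$ to $\beta+\kappa(\beta)$ takes $\alpha_e$ to $\lambda_e$.
It therefore carries one subring onto the other, and it is the identity if
$\kappa=0$.

Conversely, suppose the subrings are equal. The components of $\Phi$ along
$\ker\alpha_e$ are constant on $W_e$, while $\phi(F_p)\neq\phi(F_q)$, so
$\Phi(F_p)-\Phi(F_q)$ is a non-zero multiple of $\alpha_e$. Hence
$p\mapsto\Phi(F_p)$ belongs to $H(\Gamma,\alpha)$, and so to
$H(\Gamma,\lambda)$. Then $\lambda_e$ divides $\alpha_e$, hence also $c_e$,
and $c_e=0$ by Lemma~\ref{le:alg}(c).
\end{proof}

Such a $\kappa$ exists when $M=Q\times_TX$, for a principal $T$-bundle
$Q\to F$ and a $T$-manifold $X$ with isolated fixed points: take for $\kappa$
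the characteristic homomorphism of $Q$. The examples of \cite[\S5]{GH} are of
this form.

The point at which $c_e$ is lost in \cite{GH} is Step One of \S4 there, where
the two fixed sections of $\PP(L\oplus\C)$ are said to induce the same map in
cohomology. In fact the Poincar\'e dual of the section with normal bundle $L$
restricts to $c_1(L)$ on that section and to zero on the other.

\subsection{A bundle for which they do not}
\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $F=\C P^1$, so that $H(F)=\C[\epsilon]/(\epsilon^2)$, and let $M$ be the
bundle of lines in $\mathcal O^{\oplus3}\oplus\mathcal O(1)$. Let $T=T^2$ act
on the four summands with weights $0,u,v,u+v$, where $u,v$ is a basis of the
weight lattice. As $M$ is projective and simply connected, the action is
Hamiltonian for an invariant K\"ahler form. The fixed components are the four
sections given by the summands. Their normal weights are differences of the
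four weights above, no three of which are collinear, so \eqref{eq:gkm} holds.

The projective bundle formula presents $H_T(M)$ as the quotient of
$\C[\epsilon,u,v,x]$ by $\epsilon^2$ and $x(x+u)(x+v)(x+u+v+\epsilon)$. Put
$y_1=-x$, $y_2=x+u$, $y_3=x+v$ and $P=y_1y_2y_3(y_1+y_2+y_3)$. A fiber of $M$
has the same labeled graph as $M$, so Theorem~\ref{th:ring}(a), applied to the
fiber, gives $H(\Gamma,\alpha)=\C[y]/(P)$. The two sides of \eqref{eq:main}
are thus
\[
A=\C[y,\epsilon]/(\epsilon^2,\;P+\epsilon y_1y_2y_3)
\qquad\text{and}\qquad
B=\C[y,\epsilon]/(\epsilon^2,\;P).
\]

Suppose they are isomorphic. In each ring, the ideal
$\mathfrak m=(y_1,y_2,y_3,\epsilon)$ is the sum of the minimal primes, and
$\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$ is the ring itself. So there is
also a graded isomorphism $B\to A$. It preserves the line $\C\epsilon$, which
is the set of nilpotent elements of degree two. The images of $y_1,y_2,y_3$
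therefore span a complement to that line in the degree two part of $A$, and
they satisfy a non-trivial quartic relation. Any such complement has a basis
$y_j+k_j\epsilon$ with $k_j\in\C$. Hence there are a quartic form $G\ne0$ and
a scalar $t$ such that, in $\C[y,\epsilon]/(\epsilon^2)$,
\[
G(y+k\epsilon)=G+\epsilon\sum_jk_j\frac{\partial G}{\partial y_j}
=t\,(P+\epsilon y_1y_2y_3).
\]
Then $G=tP$, $t\ne0$, and $\sum_jk_j\,\partial P/\partial y_j=y_1y_2y_3$.
Setting $y_1=0$ gives $k_1y_2y_3(y_2+y_3)=0$, so $k_1=0$. By symmetry
$k_2=k_3=0$, and we reach the contradiction $y_1y_2y_3=0$ in $\C[y]$.
\end{proof}

\end{document}
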